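\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ddc}{dd^c}
\newcommand{\capK}{\operatorname{Cap}}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Comparing non-pluripolar Monge--Amp\`ere masses by one integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32W20, 32U05, 32Q15}
\keywords{Non-pluripolar products, monotonicity of masses, capacity}

\begin{abstract}
Dang, Do and Pham proved that mixed non-pluripolar Monge--Amp\`ere masses are monotone when singularities are compared in capacity. We give a direct proof, based on an exact formula for the change of mass when one potential is replaced by another. The formula comes from a single integration by parts for bounded potentials. We also recover their description of relative full mass classes.
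\end{abstract}

\maketitle

\section{Introduction}

On a compact K\"ahler manifold, the Bedford--Taylor product \cite{BT82} of currents with bounded potentials has a total mass that is determined by cohomology. The non-pluripolar product \cite{BT87,GZ07,BEGZ10} is defined for all potentials, but it can lose mass along their poles. Boucksom, Eyssidieux, Guedj and Zeriahi \cite{BEGZ10} conjectured that more singular potentials lose more mass. Witt Nystr\"om \cite{WN19} proved this for Monge--Amp\`ere measures, and Darvas, Di Nezza and Lu \cite{DDL18} for mixed products; other proofs appear in \cite{LN22,Vu21a,Lu21,PSWZ26}. Dang, Do and Pham \cite{DDP25} showed that it is enough to compare the singularities in capacity, and up to a potential of full mass. The purpose of this note is to simplify the proof of their theorem.

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$. For a smooth closed real $(1,1)$-form $\theta$, we write $\PSH(X,\theta)$ for the set of $\theta$-psh functions and $\theta_u=\theta+\ddc u$. Products of such currents are non-pluripolar products. Given $\phi\in\PSH(X,\theta)$, the class $\E(X,\theta,\phi)$ consists of the $\theta$-psh functions $u\le\phi+O(1)$ with $\int_X\theta_u^n=\int_X\theta_\phi^n$, and $\E(X,\omega):=\E(X,\omega,0)$.

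We state the two theorems of \cite{DDP25} in their original order. The first is an application of the second.

\begin{theorem}\label{thm:char}
Suppose that $\{\theta\}$ is big, and let $\phi,\varphi,\psi\in\PSH(X,\theta)$.
\begin{enumerate}
\item[(i)] If $\int_X\theta_\phi^n>0$ and $\varphi,\psi\in\E(X,\theta,\phi)$, then for every $c>0$ some $h\in\E(X,\omega)$ satisfies $|\varphi-\psi|\le-ch$.
\item[(ii)] If $|\varphi-\psi|\le -ch$ with $c>0$ and $h\in\E(X,\omega)$, then $\varphi,\psi\in\E(X,\theta,\max(\varphi,\psi))$.
\end{enumerate}
Moreover, when $\int_X\theta_\phi^n>0$, the function $\varphi$ lies in $\E(X,\theta,\phi)$ exactly when $\phi+ch\le\varphi\le\phi+O(1)$ for some $c>0$ and $h\in\E(X,\omega)$.
\end{theorem}

Here $|\varphi-\psi|\le-ch$ stands for the two inequalities $\varphi\ge\psi+ch$ and $\psi\ge\varphi+ch$. The condition $\int_X\theta_\phi^n>0$ is not written in \cite[Theorem 1.1]{DDP25}, but it is assumed in the proof of \cite[Proposition 2.5]{DDP25}, on which that theorem rests. Example~\ref{ex} shows that it cannot be dropped.

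The main theorem is the following. It needs no assumption of bigness or of positive mass.

\begin{theorem}\label{thm:main}
For $1\le j\le n$, let $\theta_j$ be a smooth closed real $(1,1)$-form with pseudoeffective class, and let $\varphi_j,\psi_j\in\PSH(X,\theta_j)$. Suppose that, for some $h\in\E(X,\omega)$ and $c\ge0$,
\begin{equation}\label{eq:hyp}
\liminf_{t\to+\infty}\ t^n\capK_\omega(\{\varphi_j<\psi_j+ch-t\})=0,\qquad 1\le j\le n.
\end{equation}
Then
\[
\int_X\theta_{1,\varphi_1}\wedge\dots\wedge\theta_{n,\varphi_n}\ \ge\ \int_X\theta_{1,\psi_1}\wedge\dots\wedge\theta_{n,\psi_n}.
\]
\end{theorem}

This is \cite[Theorem 1.2]{DDP25}, with a lower limit in place of a limit. The capacity is that of Ko\l odziej \cite{Kol03}:
\[
\capK_\omega(E)=\sup\Big\{\int_E\omega_u^n:\ u\in\PSH(X,\omega),\ 0\le u\le1\Big\}.
\]

The proof in \cite{DDP25} first obtains equality of masses for a single semipositive form under a two-sided hypothesis. A polynomial identity then removes semipositivity, and a second one gives mixed products. The inequality is reached by approximation, using the lower semicontinuity theorem \cite[Theorem 2.3]{DDL18} after a reduction to big classes. For pointwise comparison and unmixed masses, the shortest argument we know is that of Lu \cite{Lu21}, in the form given in \cite[Lemma 2.5]{PSWZ26}. That version avoids semicontinuity, but still uses an equality case, a polynomial identity and a perturbation of the class.

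We need none of these steps. We change one factor at a time and compute the change of mass exactly (Proposition~\ref{prop:formula}). The monotonicity theorems of \cite{WN19,DDL18} can be read off from the sign of the integrand in this formula. Theorem~\ref{thm:main} follows by bounding the same integrand.

The ingredients have precedents. Factors are changed one at a time in \cite[Theorem 1.16]{BEGZ10}, for potentials with small unbounded locus. Our cutoff is the one used by Vu in \cite[proof of Theorem 2.6]{Vu22}. The closest computation we know is \cite[proof of Proposition 3.2]{Vu21b}, where a difference of masses is integrated by parts against such a cutoff to prove a reversed Alexandrov--Fenchel inequality. The cutoff and a lower limit condition like \eqref{eq:hyp} also occur in the local theory of \cite{DP26}. The formula itself is a global analogue of Demailly's Lelong--Jensen description of generalized Lelong numbers \cite{Dem93}. The estimate that deals with $h$ (Lemma~\ref{lem:tail}) is the comparison argument of \cite{GZ07}, used for the same purpose in \cite{DDP25}. What we add is the observation that the cutoff computation, carried out with bounded potentials only, proves monotonicity directly and in full generality.

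\section{Preliminaries}

Throughout, $V=\int_X\omega^n$, and $\theta,\theta_1,\dots,\theta_n$ are smooth closed real $(1,1)$-forms. An inequality between two quasi-psh functions that holds almost everywhere holds everywhere.

\subsection{Non-pluripolar products}
The proof of Theorem~\ref{thm:main} uses only the standard facts in this subsection; see \cite{BT82,BT87} and \cite[Section 1]{BEGZ10}.

For bounded quasi-psh functions $u_1,\dots,u_n$, the Bedford--Taylor product $\bigwedge_j(\theta_j+\ddc u_j)$ is a signed measure, symmetric and multilinear in its factors. The factors need not be positive: for large $A$, each is the difference of the positive currents $A\omega+\ddc u_j$ and $A\omega-\theta_j$. If $S$ is a product of $n-1$ such factors and $f,g$ are differences of bounded quasi-psh functions, then
\begin{equation}\label{eq:ibp}
\int_X f\,\ddc g\wedge S=\int_X g\,\ddc f\wedge S.
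\end{equation}
In particular, $\int_X\omega_w^n=V$ for every bounded $\omega$-psh function $w$.

For arbitrary $u_j\in\PSH(X,\theta_j)$, the non-pluripolar product is the measure that has no mass on $\bigcup_j\{u_j=-\infty\}$ and satisfies, for every $t$,
\begin{equation}\label{eq:def}
\theta_{1,u_1}\wedge\dots\wedge\theta_{n,u_n}=\bigwedge_{j=1}^n\big(\theta_j+\ddc\max(u_j,-t)\big)
\quad\text{on }\bigcap_{j=1}^n\{u_j>-t\}.
\end{equation}
It is a finite positive measure that vanishes on pluripolar sets. It is symmetric and multilinear, so it increases when a closed positive current is added to a factor. It is also local in the plurifine topology. In particular, for $u,v\in\PSH(X,\theta)$,
\begin{equation}\label{eq:max}
\int_X\theta_{\max(u,v)}^n\ \ge\ \int_{\{u>v\}}\theta_u^n+\int_{\{u<v\}}\theta_v^n.
\end{equation}

\subsection{Quasi-envelopes}
This subsection is needed only for Theorem~\ref{thm:char}(i). For a function $f$ bounded above, $P_\theta(f)$ is the upper semicontinuous regularization of the supremum of all $\theta$-psh functions below $f$. Regularization changes such a supremum only on a set of Lebesgue measure zero, so $P_\theta(f)\le f$ almost everywhere.

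A function is quasi-continuous if its restriction to the complement of suitable open sets of arbitrarily small capacity is continuous. Quasi-psh functions have this property \cite{BT82}. We use the following form of balayage.

\begin{theorem}[{\cite[Theorem 2.2]{DDL25}}]\label{thm:env}
If $\{\theta\}$ is big, $f$ is quasi-continuous and $P_\theta(f)\in\PSH(X,\theta)$, then $\theta_{P_\theta(f)}^n$ has no mass on $\{P_\theta(f)<f\}$.
\end{theorem}

\section{Proof of main theorems}

We begin with the formula. In it, $T$ only abbreviates a list of $n-1$ factors: every measure containing $T$ is the non-pluripolar product of all its $n$ factors.

\begin{proposition}\label{prop:formula}
Assume that $(n+1)\theta_j\le\omega$ for all $j$. Let $\varphi,\psi\in\PSH(X,\theta_1)$ and $u_j\in\PSH(X,\theta_j)$, $2\le j\le n$, be nonpositive. Put $T=\theta_{2,u_2}\wedge\dots\wedge\theta_{n,u_n}$ and, for real $k\ge1$,
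\[
\rho=\varphi+\psi+u_2+\dots+u_n\in\PSH(X,\omega),\qquad \rho_k=\max(\rho,-k),\qquad G_k=\{\rho\ge-k\}.
\]
Then
\begin{equation}\label{eq:formula}
\int_X\theta_{1,\psi}\wedge T-\int_X\theta_{1,\varphi}\wedge T
=\lim_{k\to+\infty}\int_{G_k}\frac{\psi-\varphi}{k}\ \omega_{\rho_k}\wedge T.
\end{equation}
\end{proposition}

\begin{proof}
Fix $k$, and write $\tilde u=\max(u,-2k)$ and $\tilde T=\bigwedge_{j\ge2}(\theta_j+\ddc\tilde u_j)$. By \eqref{eq:ibp},
\[
\int_X(\rho_k+k)\,\ddc(\tilde\psi-\tilde\varphi)\wedge\tilde T
=\int_X(\tilde\psi-\tilde\varphi)\,\ddc\rho_k\wedge\tilde T.
\]
The function $\rho_k+k$ vanishes on the open set $X\setminus G_k$, so both integrals may be taken over $G_k$. There $\varphi,\psi,u_2,\dots,u_n$ take values in $[-k,0]$, so \eqref{eq:def} with $t=2k$ lets us drop the tildes. Dividing by $k$, we get
\[
\int_{G_k}\Big(1+\frac\rho k\Big)\big(\theta_{1,\psi}\wedge T-\theta_{1,\varphi}\wedge T\big)
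=\int_{G_k}\frac{\psi-\varphi}{k}\ \omega_{\rho_k}\wedge T-\int_{G_k}\frac{\psi-\varphi}{k}\ \omega\wedge T.
\]
The functions $\mathbf 1_{G_k}(1+\rho/k)$ and $\mathbf 1_{G_k}(\psi-\varphi)/k$ are bounded by $1$ in absolute value. Off the pluripolar set $\{\rho=-\infty\}$ they tend to $1$ and $0$ respectively. Dominated convergence in the first and last integrals gives \eqref{eq:formula}.
\end{proof}

If $\psi\le\varphi$, the right-hand side of \eqref{eq:formula} is nonpositive, which already proves the monotonicity theorems of \cite{WN19,DDL18}. Under \eqref{eq:hyp} there are two exceptional sets to control, and the next lemma gives one bound for each.

\begin{lemma}\label{lem:tail}
Let $k\ge1$, and let $w\in\PSH(X,\omega)$ satisfy $-k\le w\le0$. For every Borel set $E$, every $h\in\E(X,\omega)$ and every $0<\varepsilon<1$,
\[
\int_E\omega_w^n\le k^n\capK_\omega(E),\qquad
\int_{\{h<-2\varepsilon k\}}\omega_w^n\le\varepsilon^{-n}\int_{\{h\le-\varepsilon k\}}\omega_h^n.
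\]
\end{lemma}

\begin{proof}
The first bound holds because $\omega_w\le k\,\omega_{1+w/k}$ and $0\le1+w/k\le1$. For the second, put $v=\varepsilon(w-k)$, so that $-2\varepsilon k\le v\le-\varepsilon k$ and $\omega_v\ge\varepsilon\omega_w$. Since $\max(h,v)$ is bounded, \eqref{eq:max} gives
\[
\int_X\omega_h^n=V=\int_X\omega_{\max(h,v)}^n
\ge\int_{\{h>-\varepsilon k\}}\omega_h^n+\varepsilon^n\int_{\{h<-2\varepsilon k\}}\omega_w^n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replacing $(\omega,h,c)$ by $(A\omega,Ah,c/A)$ with $A\ge1$ preserves the hypothesis, because $\capK_{A\omega}\le A^n\capK_\omega$. So does subtracting one constant from all the $\varphi_j$ and $\psi_j$. We may thus assume that $(n+1)\theta_j\le\omega$ and $\varphi_j,\psi_j\le0$. We replace $\psi_j$ by $\varphi_j$ one index at a time. By symmetry, it suffices to show that the limit in \eqref{eq:formula} is nonpositive for $\varphi=\varphi_1$, $\psi=\psi_1$ and arbitrary nonpositive $u_j\in\PSH(X,\theta_j)$.

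The $\omega$-psh function
\[
w_k=\frac1{2n}\Big(\rho_k+\sum_{j=2}^n\max(u_j,-2k)\Big)
\]
takes values in $[-k,0]$. By multilinearity and \eqref{eq:def},
\[
\omega_{\rho_k}\wedge T\le\omega_{\rho_k}\wedge\bigwedge_{j=2}^n\omega_{\max(u_j,-2k)}\le(2n)^n\,\omega_{w_k}^n\quad\text{on }G_k.
\]
Fix $0<\varepsilon<1$ and set $E_k=\{\varphi<\psi+ch-\varepsilon k\}$. On $G_k$ we have $\psi-\varphi\le k$. At points of $G_k$ outside $E_k\cup\{h<-2\varepsilon k\}$ we have $\psi-\varphi\le(2c+1)\varepsilon k$. Lemma~\ref{lem:tail} therefore yields
\[
\int_{G_k}\frac{\psi-\varphi}{k}\ \omega_{\rho_k}\wedge T
\le(2n)^n\Big((2c+1)\varepsilon V+k^n\capK_\omega(E_k)+\varepsilon^{-n}\int_{\{h\le-\varepsilon k\}}\omega_h^n\Big).
\]
By \eqref{eq:hyp} with $t=\varepsilon k$, the capacity term tends to $0$ along some sequence $k\to+\infty$. The last term tends to $0$ because $\omega_h^n$ has no mass on $\{h=-\infty\}$. Hence the limit in \eqref{eq:formula} is at most $(2n)^n(2c+1)\varepsilon V$, and we let $\varepsilon\to0$.
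\end{proof}

This completes the proof of the main theorem, and we turn to Theorem~\ref{thm:char}. Here we follow the envelope method of \cite[Lemma 4.3]{DDL21}, \cite{Lu21} and \cite[Proposition 2.10]{Dan22}. The next lemma is known from these works. We include a proof from Theorems~\ref{thm:main} and~\ref{thm:env}.

\begin{lemma}\label{lem:env}
Let $\{\theta\}$ be big, and let $\varphi\le\phi\le0$ be $\theta$-psh functions with $\int_X\theta_\varphi^n=\int_X\theta_\phi^n=m>0$. For every $b\ge1$ there is a nonpositive $v\in\PSH(X,\theta)$ with $\varphi\ge\phi+v/b$.
\end{lemma}

\begin{proof}
For $j\ge1$, consider the quasi-continuous function $f_j=\phi+b\max(\varphi-\phi,-j)$, with value $-\infty$ where $\phi=-\infty$. The envelopes $v_j=P_\theta(f_j)$ decrease with $j$ and satisfy $\phi-bj\le v_j\le\phi$. By Theorem~\ref{thm:main}, $\int_X\theta_{v_j}^n=m$. Put
\[
s_j=\sup_Xv_j,\qquad w_j=b^{-1}v_j+(1-b^{-1})\phi+1.
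\]
Then $w_j\le\phi+1$, $w_j\le1+s_j/b$ and $\theta_{w_j}^n\ge b^{-n}\theta_{v_j}^n$. By Theorem~\ref{thm:env}, at $\theta_{v_j}^n$-almost every point we have $v_j\ge f_j>-\infty$, and hence $w_j>\varphi$. Theorem~\ref{thm:main} and \eqref{eq:max} now give
\[
m\ \ge\ \int_X\theta_{\max(\varphi,w_j)}^n\ \ge\ \int_{\{\varphi>1+s_j/b\}}\theta_\varphi^n+b^{-n}m.
\]
If $s_j\to-\infty$, the right-hand side tends to $m+b^{-n}m>m$, which is impossible. So $v_j$ decreases to some $v\in\PSH(X,\theta)$. Since $v_j\le f_j$ almost everywhere and $\phi\le0$, we obtain $v\le b(\varphi-\phi)$ almost everywhere, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
(i) After subtracting a constant from $\phi$ and a common constant from $\varphi$ and $\psi$, we have $\varphi,\psi\le\phi\le0$. Choose $A>0$ with $\theta\le A\omega$. For $b\ge1$, let $v$ and $v'$ be given by Lemma~\ref{lem:env} for $\varphi$ and $\psi$. The function $g_b=(v+v')/(bc)$ satisfies $|\varphi-\psi|\le-cg_b$, and it is $\delta_b\omega$-psh with $\delta_b=2A/(bc)$.

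Let $h$ be the regularized supremum of the $g_b$ over all integers $b\ge1$ with $\delta_b<1$. Then $h$ is $\omega$-psh, $h\le0$, and $|\varphi-\psi|\le-ch$ almost everywhere, hence everywhere. By Theorem~\ref{thm:main} and multilinearity,
\[
V\ge\int_X\omega_h^n\ge\int_X\omega_{g_b}^n\ge(1-\delta_b)^nV.
\]
Letting $b\to+\infty$ shows that $h\in\E(X,\omega)$.

(ii) The hypothesis forces $h\le0$. With $u=\max(\varphi,\psi)$, both $\varphi$ and $\psi$ lie between $u+ch$ and $u$. Theorem~\ref{thm:main}, applied in both directions, shows that $\varphi$, $\psi$ and $u$ have the same mass.

In the last assertion, necessity is (i) with $\psi=\phi$. Sufficiency is again Theorem~\ref{thm:main} applied in both directions.
\end{proof}

\begin{example}\label{ex}
Assertion (i) fails without positive mass, even for a K\"ahler class. Let $X=\mathbb P^1\times\mathbb P^1$, with points $(x,y)$, and let $\theta=\omega=\omega_1+\omega_2$ be the sum of the pullbacks of the Fubini--Study form $\omega_{FS}$ of area $1$. Choose $p\in\mathbb P^1$ and an $\omega_{FS}$-psh function $g\le0$ with $\omega_{FS}+\ddc g=\delta_p$. Put
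\[
\phi=\psi=g(x),\qquad\varphi=g(x)+g(y).
\]
Off the lines $\{x=p\}$ and $\{y=p\}$ we have $\omega_\phi=\omega_2$ and $\omega_\varphi=0$. Both masses are therefore zero, and $\varphi,\psi\in\E(X,\omega,\phi)$. If $h\in\PSH(X,\omega)$ and $|\varphi-\psi|\le-h$, then $h\le g(y)$. Theorem~\ref{thm:main} gives $\int_X\omega_h^2\le\int_X\omega_{g(y)}^2=0$, so $h\notin\E(X,\omega)$.
\end{example}

\end{document}
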